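\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
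\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Quantum variance via kernels on the hyperbolic plane]{Quantum variance on quaternion algebras via kernels on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nelson's formula for the quantum variance of microlocal lifts of Hecke--Maass forms on compact arithmetic surfaces, in its original generality and with its explicit constant. We keep his use of theta functions and the Rallis inner product formula, but choose test functions that pick out the microlocal lifts exactly. After rescaling and averaging under conjugation, these converge in the Schwartz space. The proof therefore needs no operator calculus, no triple product formula, and no spectral decomposition of $|\theta|^2$.
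\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A Laplace eigenfunction of frequency $t$ on a hyperbolic surface has a microlocal lift $\mu$, which is a distribution on the unit cotangent bundle \cite{Z87}. For a fixed observable $\Psi$ of mean zero, $\mu(\Psi)$ is expected to fluctuate at the scale $t^{-1/2}$. To determine the quantum variance is to find the covariance of these fluctuations.

For Hecke eigenforms on the modular surface, this was done by Luo, Sarnak and Zhao \cite{LS,Zh,SZ}, using Fourier expansions at the cusp. Nelson \cite{N3} treated the compact surfaces attached to maximal orders in quaternion algebras. The purpose of this article is to give a simpler proof of his theorem.

\subsection{Theta functions and the choice of kernel}
Nelson's method \cite{N1,N2,N3} writes a variance sum, weighted by a test function, in terms of inner products $\langle\theta_1h_1,\theta_2h_2\rangle$. Here $\theta_j$ is a unary theta function and $h_j$ is a ternary theta lift of an observable. If the test function concentrates at the identity, then the $h_j$ are pushed along the diagonal flow. Mixing then replaces the inner product by $\langle\theta_1,\theta_2\rangle\langle h_1,h_2\rangle$, which the Rallis formula evaluates. We follow this strategy.

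In \cite{N3}, the test functions only approximate the microlocal lifts. Since $\mu(\Psi)$ is itself small, the approximation must have small \emph{relative} error. This is proved in \cite[\S6--\S8.1]{N3} using the operator calculus of \cite{NV}, the Kirillov formula, a recursion in the weight, the triple product formula, and upper and lower bounds for archimedean triple product integrals. Moreover, the rescaled test functions are unbounded in the Schwartz space, so a rate of mixing is needed. It comes from the spectral decomposition of $|\theta|^2$ \cite{Nth}.

We use instead test functions that are left $\SO(2)$-invariant, that is, kernels on the hyperbolic plane. Each spectral term is then an \emph{exact} multiple of $\mu(\Psi)$, and the multiplier is a Fourier integral in the plane. Such kernels concentrate along all of $\SO(2)$, so the mixing argument does not apply to them directly. However, they may be averaged under conjugation without changing the variance. We show that the rescaled averages converge to a single Schwartz function. Mixing without a rate, as given by the Howe--Moore theorem, is then enough.

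\subsection{Setup and notation}
The setting is that of \cite[\S1.5]{N3}. Let $F$ be a totally real field of odd narrow class number, with integers $\OO$ and adeles $\A$. Let $B$ be a quaternion division algebra over $F$ that splits at exactly one real place $\fq$, and identify $B_\fq$ with $M:=M_2(\R)$. Let $R\subset B$ be a maximal order and $S$ the set of finite primes at which $B$ ramifies. Write $\bG$ for the $F$-group $B^\times/F^\times$, and put
\[
G_v:=\bG(F_v),\qquad G:=G_\fq=\PGL_2(\R),\qquad \bX:=\Gamma\backslash G,
\]
where $\Gamma$ is the image of $R^\times$. Give $\bX$ any invariant measure.

For a finite prime $p$, let $J_p\le G_p$ be the image of $R_p^\times$. For real $v\neq\fq$, let $J_v:=G_v$. Set $J:=\prod_{v\ne\fq}J_v$. By strong approximation \cite[Ch.~28]{V}, $\bX$ is connected and equals $\bG(F)\backslash\bG(\A)/J$. By multiplicity one, the mean-zero part of $L^2(\bX)$ is the Hilbert sum of a set $A_0$ of irreducible $G$-representations, namely the nonzero $J$-fixed subspaces of the infinite-dimensional automorphic representations of $\bG$. For $p\in S$, the group $G_p/J_p$ has order two, and its generator acts on $L^2(\bX)$ as the Hecke operator $T_p$. A superscript $(S)$ on an $L$-function removes the factors at $S$ and at infinity. We put $\iota_\pi:=L^{(S)}(\ad\pi,1)$.

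Let $G^1$ be the identity component of $G$, and write
\[
n(b):=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
a(y):=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad
k_\theta:=\begin{pmatrix}\cos\frac\theta2&\sin\frac\theta2\\-\sin\frac\theta2&\cos\frac\theta2\end{pmatrix},\quad
w:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The group $H:=\{a(y):y\in\R^\times\}$ carries the measure $dy/|y|$. We set $\Psi^w:=\frac12(\Psi+w\Psi)$. A vector has \emph{weight} $q$ if each $k_\theta$ multiplies it by $e^{iq\theta}$, and is \emph{$K$-finite} if it is a finite sum of weight vectors. Each weight occurs at most once in each $\pi\in A_0$.

Call $\pi\in A_0$ \emph{spherical} if it contains a unit vector $\varphi_\pi$ of weight zero. Write the Laplace eigenvalue of $\varphi_\pi$ as $\frac14+t_\pi^2$, with $t_\pi>0$ outside a finite set of exceptions. When $t_\pi>0$, define $\varphi_n\in\pi$ by $\varphi_0:=\varphi_\pi$ and the Lie algebra relations
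\begin{equation}\label{eq:raise}
\tfrac12\begin{pmatrix}1&\pm i\\\pm i&-1\end{pmatrix}\varphi_n=(\tfrac12+it_\pi\pm n)\varphi_{n\pm1}.
\end{equation}
The \emph{microlocal lift} is given on smooth $K$-finite functions $\Psi$ by
\[
\mu_\pi(\Psi):=\sum_{n\in\mathbb Z}\langle\varphi_0\Psi,\varphi_n\rangle .
\]

\subsection{Main result}
Fix $\sigma_1,\sigma_2\in A_0$ on which $T_p$ acts by $+1$ for all $p\in S$, and $K$-finite vectors $\Psi_j\in\sigma_j$. Put $c_B:=2^{\#S}\zeta_F^{(S)}(2)/\vol(\bX)$.

\begin{theorem}[Nelson]\label{thm:main}
We have
\begin{equation}\label{eq:main}
\lim_{T\to\infty}\frac1T\sum_{0<t_\pi<T}\iota_\pi\,\mu_\pi(\Psi_1)\overline{\mu_\pi(\Psi_2)}
=\frac{c_B}{2\pi}L^{(S)}(\sigma_1,\tfrac12)\int_H\langle s\Psi_1^w,\Psi_2^w\rangle\,ds .
\end{equation}
In particular, the limit vanishes if $\sigma_1\neq\sigma_2$.
\end{theorem}

\begin{remark}
This is \cite[Thm.~1]{N3}, where the parameters are $\mathrm h=1/T$ and $\lambda_\pi=-t_\pi^2$. That statement also assumes that the root numbers at $\fq$ are $+1$, which our argument does not use.
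\end{remark}

\begin{remark}
The proof in \cite{N3} gives more than the theorem states: it yields a power-saving error term, and it adapts to holomorphic forms. We do not address these two supplements.
\end{remark}

\subsection{A limiting trace formula}
The global part of the proof is a qualitative substitute for \cite[Thm.~3]{N3}. Let $dx$ be Lebesgue measure in the four entries of $M$, and normalize $dg$ on $G$ by
\begin{equation}\label{eq:measure}
\int_M\phi(x)\,dx=\int_G\int_{\R^\times}\phi(\lambda g)\,|\det(\lambda g)|^2\,\frac{d\lambda}{|\lambda|}\,dg .
\end{equation}
Write $M=\R\oplus\fg$, where $\fg$ is the space of traceless matrices. For $\phi$ in the Schwartz space $\cS(M)$, $c\in\R$, $Y\in\fg$ and $\alpha\in C_c^\infty(G)$, set
\begin{gather*}
D_T\phi(c+Y):=T^{3/2}\phi(c+TY),\qquad
\fS\phi(c+Y):=\tfrac12\bigl(\phi(c+Y)+\phi(-c+Y)\bigr),\\
\Ad(g)\phi(x):=\phi(g^{-1}xg),\qquad
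\Ad(\alpha)\phi:=\int_G\alpha(g)\Ad(g)\phi\,dg,\\
\cI(\phi_1,\phi_2):=\int_G\langle\Ad(g)\fS\phi_1,\fS\phi_2\rangle_{L^2(M)}\,\langle g\Psi_1,\Psi_2\rangle\,dg .
\end{gather*}
We say that $\alpha$ \emph{reproduces} $\Psi$ if $\int_G\alpha(g)\,g^{-1}\Psi\,dg=\Psi$.

By a \emph{kernel} we mean a left $\SO(2)$-invariant element of $C_c^\infty(\GL_2^+(\R))$. Kernels are even functions. For a kernel $\phi$, a spherical $\pi$ and $y>0$, put
\begin{equation}\label{eq:Wdef}
W_\pi(\phi,\Psi;y):=\int_{G^1}y\,\phi(\sqrt y\,g)\,\langle\varphi_\pi\Psi,g^{-1}\varphi_\pi\rangle\,dg,
\end{equation}
where $g$ is represented in $\SL_2(\R)$.

\begin{theorem}\label{thm:global}
There is a sesquilinear form $\cV$ on $\cS(M)$, depending on $\Psi_1$ and $\Psi_2$, with the following properties.
\begin{enumerate}
\item[(i)] If $\phi_1,\phi_2$ are kernels, then
\[
\cV(\phi_1,\phi_2)=\sum_{\pi\text{ spherical}}\iota_\pi\int_0^\infty W_\pi(\phi_1,\Psi_1;y)\,\overline{W_\pi(\phi_2,\Psi_2;y)}\,\frac{dy}y .
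\]
\item[(ii)] If $\alpha_j$ reproduces $\Psi_j$, then $\cV(\Ad(\alpha_1)\phi_1,\Ad(\alpha_2)\phi_2)=\cV(\phi_1,\phi_2)$.
\item[(iii)] If $\phi_{j,T}\to\phi_j$ in $\cS(M)$ as $T\to\infty$, then
\[
\cV(D_T\phi_{1,T},D_T\phi_{2,T})\longrightarrow c_B\,L^{(S)}(\sigma_1,\tfrac12)\,\cI(\phi_1,\phi_2).
\]
\end{enumerate}
\end{theorem}

Part \ref{part:global} proves Theorem \ref{thm:global}. The substantial results that we quote are stated in \S\ref{sec:inputs}, and no result of \cite{N3} or \cite{Nth} is assumed. Part \ref{part:local} constructs the kernels, proves three lemmas about them, and deduces Theorem \ref{thm:main}.

\subsection{Related work}
Several devices besides the overall strategy come from Nelson's papers. The proof of Theorem \ref{thm:global}(i) adapts his comparison of Fourier coefficients \cite[\S5.4]{N3}, which goes back to Eichler and Shimizu. We use the class number hypothesis to stay on $\SL_2$ and so avoid the Weil representation of similitude groups. The Poisson summation in Lemma \ref{lem:unary} is the first step of \cite{Nth}. The integration along orbits in Lemma \ref{lem:mainterm} parallels \cite[\S8.2]{N3}.

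The idea of smoothing a test function under conjugation, at the expense of the observable, is also his. It is used over $p$-adic fields in \cite{N2}, and a real analogue is suggested in a remark in \cite[\S8.3]{N3} as a way to bound error terms. Our contribution is to observe that this smoothing is strong enough to admit left $\SO(2)$-invariant kernels, so that the microlocal lifts never have to be approximated.

The spectral transform of such kernels is classical \cite{He}, and they underlie Zelditch's trace formula for the linear statistics of $\mu_\pi$ \cite{Z89}. Theta functions built from spherical kernels are used in \cite{KNS} to bound fourth moments.

\part{Theta functions and mixing}\label{part:global}

\section{Global preliminaries}

\subsection{Measures}
Write $[\mathbf H]:=\mathbf H(F)\backslash\mathbf H(\A)$, and let $\nr$ and $\tr$ be the reduced norm and trace. Let $\psi$ be the character of $\A/F$ that equals $e^{2\pi ix}$ at each real place. Give $F_v$ and $B_v$ the measures that are self-dual for $\psi_v(xy)$ and $\psi_v(\tr(x\bar y))$. Give $F_v^\times$ the measure $dy/|y|$, and $G_v$ the measure defined by the analogue of \eqref{eq:measure}.

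The product measure on $\bG(\A)$ is the Tamagawa measure, so $\vol([\bG])=2$. Neither theorem depends on the measure on $\bX$, so we take $\vol(\bX)=2$. The spaces $[\SL_2]$, $[\PGL_2]$ and $V_\A/V$, for $V$ an $F$-vector space, carry probability measures.

For $p\notin S$, the identity $\vol(R_p^\times)=\vol(J_p)\vol(\OO_p^\times)$ and a count of the invertible elements modulo $p$ give
\begin{equation}\label{eq:vol}
\vol(R_p)=\zeta_p(2)\vol(J_p)\vol(\OO_p).
\end{equation}

\subsection{Squares}
With $\hat\OO^\times:=\prod_p\OO_p^\times$, the class number hypothesis implies that
\begin{equation}\label{eq:squares}
F^\times\cap\A^{\times2}\hat\OO^\times=F^{\times2},\qquad F^\times\A^{\times2}\hat\OO^\times=\A^\times .
\end{equation}
The second identity says that every narrow ideal class is a square. For the first, an element of the intersection is totally positive and generates the square of an ideal, which must be principal. The element is thus a square times a totally positive unit. The index of the squares of units in the totally positive units is the ratio $h^+/h$ of class numbers. This ratio is both odd and a power of two, so it is $1$.

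\subsection{Test functions away from $\fq$}
Let $S'$ be the set of all places, finite or real, at which $B$ ramifies. For $p\in S$, let $W_p:=1_{\OO_p^\times}$. For real $v\in S'$, fix a nonzero $W_v\in C_c^\infty(\R_{>0})$. Set
\[
\phi_v^0(x):=\frac{W_v(\nr x)}{|\nr x|}\quad(v\in S'),\qquad \phi_p^0:=1_{R_p}\quad(p\notin S).
\]
Each of these is invariant under $x\mapsto-x$ and $x\mapsto\bar x$. For $v\in S'$, the function $\phi_v^0$ is also invariant under conjugation by $G_v$, and the definition of the measure on $G_v$ gives
\begin{equation}\label{eq:ramnorm}
\|\phi_v^0\|^2=\vol(J_v)\|W_v\|^2 .
\end{equation}
For $\phi\in\cS(M)$, write $\tilde\phi:=\phi\otimes\bigotimes_{v\neq\fq}\phi_v^0\in\cS(B_\A)$. Finally, put
\[
\kappa:=\vol(J)^2\prod_{v\in S'}\|W_v\|^2\prod_{p\notin S}\vol(\OO_p).
\]

\subsection{Theta functions}
The quadratic space $(B,\nr)$ is the orthogonal sum of $F$ and the traceless subspace $B^0$. For $V\in\{F,B^0,B\}$, let $\omega_V$ be the Weil representation of the metaplectic group $\Mp_2(\A)$ on $\cS(V_\A)$ attached to $\psi$ \cite{We64}. It commutes with the orthogonal group of $V$. With $t(c):=\diag(c,c^{-1})$, a lift of $n(b)t(c)$ acts by
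\begin{equation}\label{eq:weil}
\Phi(x)\longmapsto\epsilon\,|c|^{\dim V/2}\,\psi(b\nr x)\,\Phi(cx),
\end{equation}
where $\epsilon$ is a constant of modulus one. The representation $\omega_B=\omega_F\otimes\omega_{B^0}$ factors through $\SL_2(\A)$ and has $\epsilon=1$.

For $\Phi\in\cS(B_\A)$, a smooth mean-zero function $\Psi$ on $\bX$, and $s,s'\in\SL_2(F)\backslash\Mp_2(\A)$, set
\[
\vartheta(\Phi,\Psi;s,s'):=\int_{[\bG]}\Psi(g)\sum_{x\in B}\bigl((\omega_F(s)\otimes\omega_{B^0}(s'))\Phi\bigr)(g^{-1}xg)\,dg .
\]
If $\Phi=\phi'\otimes\phi''$ with $\phi'\in\cS(\A)$ and $\phi''\in\cS(B^0_\A)$, then this is the product of
\[
\theta(\phi';s):=\sum_{x\in F}\omega_F(s)\phi'(x)
\]
and
\[
h(\phi'',\Psi;s'):=\int_{[\bG]}\Psi(g)\sum_{x\in B^0}\omega_{B^0}(s')\phi''(g^{-1}xg)\,dg .
\]

\subsection{Quoted results}\label{sec:inputs}

\subsubsection*{\textup{(A)} Jacquet--Langlands lifts and their norms}
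Each $\pi\in A_0$ has a cuspidal lift $\pi^{\mathrm{JL}}$ to $\PGL_2(\A)$, and distinct $\pi$ have orthogonal lifts \cite{JL}. The local components are unchanged outside $S'$, and at $S'$ they range over a finite set.

For $p\notin S$ and $y\in F_p^\times$, let $W_{\pi,p}(y)$ be $|y|$ times the eigenvalue on $\pi$ of the Hecke operator formed from the $R_p^\times$-cosets in $\{x\in R_p:|\nr x|=|y|\}$. This is the usual unramified Kirillov function. For each $U\in C_c^\infty(\prod_{v\in S'\cup\{\fq\}}F_v^\times)$, there is a unique smooth vector $\cF\in\pi^{\mathrm{JL}}$ with
\begin{equation}\label{eq:kirillov}
\cF(n(b)a(y))=\sum_{\xi\in F^\times}\psi(\xi b)\widetilde W(\xi y),\qquad \widetilde W:=U\otimes\bigotimes_{p\notin S}W_{\pi,p}.
\end{equation}
The Rankin--Selberg formula \cite[Lem.~2.2.3]{MV} reads, in our measures,
\begin{equation}\label{eq:RS}
\|\cF\|^2_{L^2([\PGL_2])}=\frac{\iota_\pi}{\zeta_F^{(S)}(2)}\,\|U\|^2\prod_{p\notin S}\vol(\OO_p).
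\end{equation}
For spherical $\pi$, one has $0<\iota_\pi\ll(1+|t_\pi|)^{O(1)}$; see \cite[\S2.9]{BH} for a much stronger bound.

\subsubsection*{\textup{(B)} The Rallis inner product formula}
Let $h_j:=h(\phi_j'',\Psi_j)$. Let $\Sigma\supseteq S'\cup\{\fq\}$ be a finite set of places containing those that divide $2$ or the different of $F$. Suppose that each $\phi_j''$ has local factor $1_{R_p\cap B_p^0}$ at every $p\notin\Sigma$. Then, with $G_\Sigma:=\prod_{v\in\Sigma}G_v$,
\begin{equation}\label{eq:rallis}
\langle h_1,h_2\rangle_{[\SL_2]}=C_\Sigma\int_{G_\Sigma}\langle\Ad(g)\phi_1'',\phi_2''\rangle_{L^2(B_\A^0)}\langle g\Psi_1,\Psi_2\rangle\,dg,
\end{equation}
where the integral converges absolutely and
\[
C_\Sigma:=\frac{L^{(\Sigma)}(\sigma_1,\frac12)}{\zeta_F^{(\Sigma)}(2)}\prod_{p\notin\Sigma}\vol(J_p).
\]
For $\sigma_1=\sigma_2$, see \cite[Thm.~6.6]{GT} and \cite[Prop.~2.8(i)]{Q}; the normalization is also worked out in \cite[\S12.3]{N1}. For $\sigma_1\ne\sigma_2$, both sides vanish, because nonzero theta lifts of distinct representations are inequivalent \cite{Wa}.

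\subsubsection*{\textup{(C)} Mixing}
For $f_1\in L^1([\SL_2])$, $f_2\in L^\infty([\SL_2])$ and $t(T)\in\SL_2(F_\fq)$,
\begin{equation}\label{eq:mixing}
\int_{[\SL_2]}f_1(s)f_2(s\,t(T))\,ds\longrightarrow\int f_1\int f_2\qquad(T\to\infty).
\end{equation}
Indeed, $\SL_2(F_\fq)$ acts ergodically on $[\SL_2]$ by strong approximation. The case of bounded $f_1$ is therefore the Howe--Moore theorem \cite{HM}, and the general case follows by truncating $f_1$.

\subsubsection*{\textup{(D)} Decay of matrix coefficients}
Since $\sigma_1$ is an infinite-dimensional irreducible unitary representation and the $\Psi_j$ are $K$-finite, there is $\delta>0$ such that $\langle g\Psi_1,\Psi_2\rangle\ll\|g\|^{-\delta}$ on $G$ \cite[\S2.5.1]{MV}. Here $\|g\|\ge1$ is the ratio of the singular values of $g$. By the Cartan decomposition, $\int_G\|g\|^{-1-\delta}\,dg<\infty$.

\subsection{Two elementary lemmas}

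\begin{lemma}\label{lem:bound}
Fix a Schwartz--Bruhat function $\Phi_f$ on the finite adeles of $B$, and fix $\Psi$ as above. There are $m\in L^2([\SL_2])$ and a continuous seminorm $\mathcal C$ on $\cS(B_\infty)$ such that
\[
|\vartheta(\Phi_\infty\otimes\Phi_f,\Psi;s,s')|\le\mathcal C(\Phi_\infty)\,m(s)
\]
for all $\Phi_\infty,s,s'$. Similarly, each $\theta(\phi')$ is square-integrable and each $h(\phi'',\Psi)$ is bounded.
\end{lemma}

\begin{proof}
Let $d:=[F:\mathbb Q]$. By reduction theory, we may take $s=t(c)k$ and $s'=t(c')k'$. Here $k,k'$ lie in a fixed compact set, and $c,c'\ge1$ are real numbers embedded diagonally in $F_\infty$. The set of $s$ that require $c\ge X$ has measure $O(X^{-2d})$, so $c^{d/2}$ is square-integrable.

Since $[\bG]$ is compact, $g$ may also be confined to a compact set. Compact sets act equicontinuously on $\cS(B_\infty)$, and they keep $\Phi_f$ uniformly bounded with support in a fixed compact set. The terms with $x\in F$ do not depend on $g$, so they integrate to zero against $\Psi$. By \eqref{eq:weil}, for any fixed $N$, the other terms contribute at most
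\[
\mathcal C(\Phi_\infty)\,c^{d/2}(c')^{3d/2}\sum_{x'\in L'}\ \sum_{0\ne x''\in L''}(1+c|x'|+c'|x''|)^{-N},
\]
for a suitable $\mathcal C$ and fixed lattices $L'\subset F$, $L''\subset B^0$. For large $N$, this is $O(\mathcal C(\Phi_\infty)c^{d/2})$. The same estimate applies to the two factors separately.
\end{proof}

\begin{lemma}\label{lem:unary}
For $\phi_1',\phi_2'\in\cS(\A)$, we have
\[
\langle\theta(\phi_1'),\theta(\phi_2')\rangle_{[\SL_2]}=\int_\A\phi_1'(x)\bigl(\overline{\phi_2'(x)}+\overline{\phi_2'(-x)}\bigr)\,dx .
\]
\end{lemma}

\begin{proof}
Consider the Wigner transform
\[
\mathcal W(v_1,v_2):=\int_\A\phi_1'(x+\tfrac12v_1)\,\overline{\phi_2'(x-\tfrac12v_1)}\,\psi(2v_2x)\,dx .
\]
Applying $\omega_F(s)$ to both $\phi_j'$ replaces $\mathcal W(v)$ by $\mathcal W(vs)$. It suffices to check this on generators at each place. For $n(b)$ it follows from \eqref{eq:weil}. The Weyl element acts by a Fourier transform, so for it the claim follows from Parseval's identity.

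Poisson summation in $v_2$ now gives $\theta(\phi_1';s)\overline{\theta(\phi_2';s)}=\sum_{v\in F^2}\mathcal W(vs)$. By Siegel's mean value formula \cite[Ch.~III]{We82}, the integral of this over $[\SL_2]$ is $\mathcal W(0)+\int_{\A^2}\mathcal W$. These are the two terms in the statement, the second by Fourier inversion.
\end{proof}

\section{Proof of Theorem \ref{thm:global}}

For $\phi\in\cS(M)$, put $\Theta(\phi,\Psi;s):=\vartheta(\tilde\phi,\Psi;s,s)$. This lies in $L^2([\SL_2])$ by Lemma \ref{lem:bound}. Define
\begin{equation}\label{eq:Vdef}
\cV(\phi_1,\phi_2):=\frac{\zeta_F^{(S)}(2)}{4\kappa}\,\langle\Theta(\phi_1,\Psi_1),\Theta(\phi_2,\Psi_2)\rangle_{[\SL_2]}.
\end{equation}
A change of variables on $[\bG]$ gives $\Theta(\Ad(g)\phi,\Psi)=\Theta(\phi,g^{-1}\Psi)$. Integrating this against $\alpha_j(g)$ proves (ii).

\subsection{The spectral expansion}
We prove (i). Let $\phi$ be a kernel and $\Psi\in\{\Psi_1,\Psi_2\}$. For spherical $\pi$, extend $W_\pi(\phi,\Psi;\cdot)$ by zero to $\R^\times$. Let $\cF_\pi$ and $\widetilde W_\pi$ be attached by \eqref{eq:kirillov} to $U=W_\pi(\phi,\Psi;\cdot)\otimes\bigotimes_{v\in S'}W_v$. We claim that
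\begin{equation}\label{eq:expansion}
\Theta(\phi,\Psi)=2\vol(J)\sum_{\pi\text{ spherical}}\cF_\pi\qquad\text{on }\SL_2(\A).
\end{equation}

\emph{Convergence.} The functions $W_\pi(\phi,\Psi;\cdot)$ have a common compact support in $\R_{>0}$. The matrix coefficient in \eqref{eq:Wdef} is a Casimir eigenfunction bounded by $\|\Psi\|_\infty$. Integration by parts thus shows that each derivative of $W_\pi(\phi,\Psi;\cdot)$ is $O_N((1+|t_\pi|)^{-N})$ for all $N$.

In the Kirillov model at a real place, the upper triangular Lie algebra acts through $y$ and $y\partial_y$. By the Casimir relation, the remaining generator acts by $y^{-1}$ times a polynomial in $y\partial_y$ and the Casimir eigenvalue. Hence (A) shows that every archimedean derivative of $\cF_\pi$ has $L^2$-norm $O_N((1+|t_\pi|)^{-N})$. The $\cF_\pi$ are fixed by a common compact open subgroup at the finite places. By Weyl's law and the Sobolev lemma, $\sum\cF_\pi$ converges in $L^2$ and locally uniformly.

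\emph{Fourier coefficients.} By weak approximation for $\mathbb P^1$, the elements $n(b)t(c)$ have dense image in $[\SL_2]$. By \eqref{eq:weil} and \eqref{eq:kirillov}, and since $B$ is a division algebra and $\tilde\phi(0)=0$, it suffices to prove for $\xi\in F^\times$ and $c\in\A^\times$ that
\begin{equation}\label{eq:coeff}
\int_{[\bG]}\Psi(g)\,|c|^2\sum_{x\in B:\ \nr x=\xi}\tilde\phi(cg^{-1}xg)\,dg=2\vol(J)\sum_\pi\widetilde W_\pi(\xi c^2).
\end{equation}
Put $y:=\xi c^2$, and define $f\in C_c^\infty(\bG(\A))$ as follows. If $g$ has a lift $x\in B_\A^\times$ with $\nr x\in y\hat\OO^\times$, then $f(g):=|y|\tilde\phi(x)$. Otherwise $f(g):=0$. Such a lift is unique up to $\hat\OO^\times$ and signs at the real places, so $f$ is well defined.

Suppose that $\gamma\in\bG(F)$ and $f(g^{-1}\gamma g)\ne0$. Then $\nr\gamma\in\xi\A^{\times2}\hat\OO^\times$, so by \eqref{eq:squares}, $\gamma$ has exactly two lifts $\pm x\in B^\times$ of norm $\xi$. Conversely, for any $x\in B^\times$ of norm $\xi$, the element $cg^{-1}xg$ has norm $y$. Since $|y|=|c|^2$, the left side of \eqref{eq:coeff} equals
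\[
2\int_{[\bG]}\Psi(g)\sum_{\gamma\in\bG(F)}f(g^{-1}\gamma g)\,dg .
\]
The integral is the trace of $\varphi\mapsto\int f(g)\,g(\Psi\varphi)\,dg$ on $L^2([\bG])$. The image of this operator consists of $J$-invariant functions of weight zero. We may therefore compute the trace using the constant function and the $\varphi_\pi$.

The constant function contributes zero, because $\Psi$ has mean zero. The function $f$ is a product of local factors. The factor at $v\in S'$ acts on $\pi$ by the scalar $\vol(J_v)W_v(y_v)$, and the factor at $p\notin S$ acts by $\vol(J_p)W_{\pi,p}(y_p)$. The factor at $\fq$ produces the integral \eqref{eq:Wdef}. Thus $\varphi_\pi$ contributes $\vol(J)\widetilde W_\pi(y)$. This proves \eqref{eq:coeff}, and hence \eqref{eq:expansion}.

\emph{Parseval.} The mean of a function on $[\PGL_2]$ is the mean of its values at $s\,a(y)$, for $s\in[\SL_2]$ and $y\in\A^\times/F^\times\A^{\times2}$. By \eqref{eq:squares}, we may take $y\in\hat\OO^\times$, and such $a(y)$ fix each $\cF_\pi$. Inner products of the $\cF_\pi$ are therefore the same on $[\SL_2]$ as on $[\PGL_2]$. Now (i) follows from \eqref{eq:expansion}, the orthogonality of distinct lifts, and the polarization of \eqref{eq:RS}.

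\subsection{The limit}
We prove (iii). Let $\tau_T\in\Mp_2(F_\fq)$ lift $t(T)$, and put
\[
Q_T(\Phi_1,\Phi_2):=\int_{[\SL_2]}\vartheta(\Phi_1,\Psi_1;s,s\tau_T)\,\overline{\vartheta(\Phi_2,\Psi_2;s,s\tau_T)}\,ds .
\]
By \eqref{eq:weil}, $Q_T(\tilde\phi_1,\tilde\phi_2)=\langle\Theta(D_T\phi_1,\Psi_1),\Theta(D_T\phi_2,\Psi_2)\rangle$.

Suppose first that $\Phi_j=\phi_j'\otimes\phi_j''$, and let $\theta_j,h_j$ be the corresponding factors of $\vartheta$. By Lemma \ref{lem:bound}, $\theta_1\overline{\theta_2}$ is integrable and $h_1\overline{h_2}$ is bounded. So \eqref{eq:mixing} gives $Q_T\to\langle\theta_1,\theta_2\rangle\langle h_1,h_2\rangle$. By Lemma \ref{lem:unary} and \eqref{eq:rallis}, this says that
\begin{equation}\label{eq:limit}
Q_T(\Phi_1,\Phi_2)\longrightarrow2C_\Sigma\int_{G_\Sigma}\langle\Ad(g)\fS\Phi_1,\fS\Phi_2\rangle_{L^2(B_\A)}\langle g\Psi_1,\Psi_2\rangle\,dg,
\end{equation}
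where $\fS\Phi(x):=\frac12(\Phi(x)+\Phi(-\bar x))$.

Now fix the finite part of both $\Phi_j$ to be $\bigotimes_p\phi_p^0$. This is a finite sum of pure tensors with respect to $B=F\oplus B^0$. Hence \eqref{eq:limit} holds, with a single $\Sigma$, whenever the archimedean parts lie in the dense subspace $\cS(F_\infty)\otimes\cS(B^0_\infty)$ of $\cS(B_\infty)$. By Lemma \ref{lem:bound}, the forms $Q_T$ are equicontinuous on $\cS(B_\infty)$.

The right side of \eqref{eq:limit} is continuous too. Indeed, conjugation by $a(y)$ scales the off-diagonal entries by $y^{\pm1}$. The archimedean inner product is therefore at most $\|g_\fq\|^{-1}$ times a product of Schwartz seminorms, and (D) applies. It follows that $Q_T(\tilde\phi_{1,T},\tilde\phi_{2,T})$ tends to the right side of \eqref{eq:limit} with $\Phi_j=\tilde\phi_j$.

It remains to carry out the integrals at the places $v\neq\fq$. Note that $\fS$ affects only the factor of $\tilde\phi_j$ at $\fq$.
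\begin{itemize}
\item Let $v\in S'$. Then $G_v$ fixes both $\phi_v^0$ and $\Psi_1$. By \eqref{eq:ramnorm}, we obtain the factor $[G_v:J_v]\vol(J_v)^2\|W_v\|^2$. The index is $2$ for $v\in S$, and $1$ otherwise.
\item Let $p\in\Sigma\setminus S$ be finite, with norm $|p|$ and uniformizer $\varpi$. For $g$ in $J_pa(\varpi^n)J_p$, $n\ge0$, we have $\vol(gR_pg^{-1}\cap R_p)=|p|^{-n}\vol(R_p)$. Let $\lambda_n$ be the eigenvalue of this double coset on $\sigma_1$. The Hecke relations give
\[
\sum_{n\ge0}\lambda_nX^n=\frac{1-X^2}{1-\lambda_1X+|p|X^2}.
\]
The local component of $\sigma_1$ at $p$ is infinite-dimensional, so $|\lambda_1|<|p|+1$ and the series converges at $X=1/|p|$. Its value there is $L_p(\sigma_1,\frac12)/\zeta_p(2)$. By \eqref{eq:vol}, we obtain the factor
\[
\frac{L_p(\sigma_1,\frac12)}{\zeta_p(2)}\vol(J_p)\vol(R_p)=L_p(\sigma_1,\tfrac12)\vol(J_p)^2\vol(\OO_p).
\]
\item Each $p\notin\Sigma$ contributes $\|\phi^0_p\|^2=\vol(R_p)$. Together with $C_\Sigma$, these give $L^{(\Sigma)}(\sigma_1,\frac12)\prod_{p\notin\Sigma}\vol(J_p)^2\vol(\OO_p)$.
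\end{itemize}
The limit is thus $2^{1+\#S}\kappa\,L^{(S)}(\sigma_1,\frac12)\,\cI(\phi_1,\phi_2)$. Since $\vol(\bX)=2$, multiplying by the constant in \eqref{eq:Vdef} gives (iii). \qed

\part{Application to microlocal lifts}\label{part:local}

\section{Archimedean preliminaries}

\subsection{Coordinates}
We identify $M$ with $\CC^2$ by
\[
x=\begin{pmatrix}z_1-u_1&u_2+z_2\\u_2-z_2&z_1+u_1\end{pmatrix},\qquad z=z_1+iz_2,\quad u=u_1+iu_2 .
\]
Then $\det x=|z|^2-|u|^2$ and $dx=4\,d^2z\,d^2u$. The scalar part of $x$ is $z_1$. The traceless part $Y\in\fg$ has coordinates $(z_2,u)$, and we put $dY:=dz_2\,d^2u$. We have
\begin{equation}\label{eq:pairing}
\tr(YY')=2\Re(u\overline{u'})-2z_2z_2' .
\end{equation}
Left multiplication by $k_\theta$ multiplies both $z$ and $u$ by $e^{i\theta/2}$. The conjugation $x\mapsto k_\theta xk_\theta^{-1}$ fixes $z$ and multiplies $u$ by $e^{i\theta}$.

For $\det x>0$, the point $\zeta:=u/z$ of the unit disc is the image of $x^{-1}i$ under $\tau\mapsto(\tau-i)/(\tau+i)$. In this disc model, $k_\theta$ acts by rotation through $\theta$, and $\Im\tau$ becomes the Poisson kernel
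\[
P(\zeta):=\frac{1-|\zeta|^2}{|1-\zeta|^2}.
\]
Substituting $u=z\zeta$ and $|z|^2=\det x/(1-|\zeta|^2)$ in \eqref{eq:measure} shows that
\begin{equation}\label{eq:disc}
\int_{G^1}f(\zeta(g))\,dg=4\pi\int_{|\zeta|<1}f(\zeta)\,\frac{d^2\zeta}{(1-|\zeta|^2)^2}.
\end{equation}

\subsection{Polar coordinates on the Lie algebra}
Let $E:=\diag(-1,1)$, which has coordinates $z_2=0$, $u=1$. The map $(r,gH)\mapsto rgEg^{-1}$ is a diffeomorphism from $\R_{>0}\times G/H$ onto the cone $\mathcal U:=\{|z_2|<|u|\}\subset\fg$. Under it,
\begin{equation}\label{eq:polar}
dY=2r^2\,dr\,d\dot g,
\end{equation}
where $d\dot g$ is the quotient measure. By invariance, it is enough to check this at $g=1$. In the coordinates $g=\left(\begin{smallmatrix}1&0\\x_1&1\end{smallmatrix}\right)n(x_2)a(y)$, formula \eqref{eq:measure} gives $dg=dx_1\,dx_2\,dy$ at the identity. To first order in $x_1,x_2$, the matrix $rgEg^{-1}$ has $u_1=r$, $u_2=r(x_2-x_1)$ and $z_2=r(x_2+x_1)$. The Jacobian is $2r^2$.

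\section{Kernels for microlocal lifts}\label{sec:kernels}

Throughout this section, $\Psi$ is a nonzero vector of weight $q$ in some $\sigma\in A_0$.

\subsection{Construction}
Fix a real $\rho\in C_c^\infty((1,2))$ with $\int\rho(y)^2\,dy/y=1$. The map
\begin{equation}\label{eq:chart}
\zeta\longmapsto\tfrac12\log P(\zeta)+i\Im\zeta=\zeta+O(|\zeta|^2)
\end{equation}
is a chart on some disc about $0$ of radius at most $\frac12$. Fix a smooth radial function $\chi$, compactly supported in that disc and equal to $1$ near $0$.

Given a real $\beta\in C_c^\infty(\R_{>0})$, define $b\in\cS(\CC)$ by
\begin{equation}\label{eq:b}
b(\zeta):=\frac1{4\pi^3}\int_0^\infty\!\!\int_0^{2\pi}\beta(r)\,e^{iq\theta}\,e^{2ir\Re(\zeta e^{-i\theta})}\,r\,d\theta\,dr .
\end{equation}
Then $b(e^{i\theta}\zeta)=e^{iq\theta}b(\zeta)$, and Fourier inversion gives
\begin{equation}\label{eq:binv}
4\pi\int_\CC b(\zeta)e^{-2ir\Re\zeta}\,d^2\zeta=\beta(r)\qquad(r>0).
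\end{equation}
Set
\[
\phi(z,u):=|z|^{-2}\rho(|z|^2)\,b(u/z),\qquad \phi_T(z,u):=T^{3/2}\chi(u/z)\,\phi(z,Tu).
\]
Then $\phi\in\cS(M)$, and each $\phi_T$ is a kernel.

We also need a function $\alpha\in C_c^\infty(G)$ that reproduces $\Psi$ and satisfies
\begin{equation}\label{eq:alpha}
\alpha(gk_\theta)=e^{iq\theta}\alpha(g).
\end{equation}
Take $\alpha(g):=\alpha_0(g)\langle g\Psi,\Psi\rangle$, where $\alpha_0\in C_c^\infty(G)$ is nonnegative, right $\SO(2)$-invariant, and positive at $1$. Then \eqref{eq:alpha} holds, so $\int\alpha(g)g^{-1}\Psi\,dg$ is a vector of weight $q$ in $\sigma$, hence a multiple of $\Psi$. Its inner product with $\Psi$ is $\int\alpha_0(g)|\langle g\Psi,\Psi\rangle|^2\,dg>0$. We rescale $\alpha_0$ so that the multiple is $1$.

\subsection{The spectral weights}

\begin{lemma}\label{lem:weights}
For every spherical $\pi$, the function $W_\pi(\phi_T,\Psi;\cdot)$ is supported in $[\frac12,2]$ and is $O(T^{-1/2})$. If $t_\pi>0$ and $r:=t_\pi/T$, then
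\[
W_\pi(\phi_T,\Psi;y)=T^{-1/2}\mu_\pi(\Psi)\Bigl(\rho(y)\beta(r)+\frac{o(1)}{1+r}\Bigr)
\]
as $T\to\infty$, uniformly in $y$ and $\pi$.
\end{lemma}

\begin{proof}
For $g\in\SL_2(\R)$ and $\zeta=\zeta(g)$, we have
\[
y\,\phi_T(\sqrt y\,g)=T^{3/2}(1-|\zeta|^2)\,\chi(\zeta)\,\rho\Bigl(\frac y{1-|\zeta|^2}\Bigr)\,b(T\zeta).
\]
This vanishes unless $y\in[\frac12,2]$, and its $L^1$-norm on $G^1$ is $O(T^{-1/2})$. The first assertion follows.

Let $t:=t_\pi>0$. In the unitary principal series of $G^1$, the functions $n(x)a(y)k_\theta\mapsto y^{1/2+it}e^{in\theta}$ form an orthonormal basis satisfying \eqref{eq:raise} (see \cite[\S2.5]{B}). We may thus identify them with the $\varphi_n$. Since $\varphi_0\Psi$ has weight $q$, its projection to $\pi$ is $\mu_\pi(\Psi)\varphi_q$. Hence
\[
\langle\varphi_0\Psi,g^{-1}\varphi_0\rangle=\mu_\pi(\Psi)\int_0^{2\pi}e^{iq\theta}P(e^{i\theta}\zeta)^{1/2-it}\,\frac{d\theta}{2\pi}.
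\]
Insert this in \eqref{eq:Wdef}, apply \eqref{eq:disc}, and absorb $\theta$ by rotating $\zeta$. We obtain the exact formula
\[
W_\pi(\phi_T,\Psi;y)=4\pi T^{3/2}\mu_\pi(\Psi)\int\chi(\zeta)\,\rho\Bigl(\frac y{1-|\zeta|^2}\Bigr)\,b(T\zeta)\,P(\zeta)^{1/2-it}\,\frac{d^2\zeta}{1-|\zeta|^2}.
\]

Let $Z$ be the inverse of the chart \eqref{eq:chart}, and substitute $\zeta=Z(v/T)$. The right side becomes
\[
T^{-1/2}\mu_\pi(\Psi)\cdot4\pi\int_\CC A(y,v/T)\,b(TZ(v/T))\,e^{-2ir\Re v}\,d^2v,
\]
where $A$ is smooth, compactly supported and independent of $T$ and $\pi$, with $A(y,0)=\rho(y)$. On the support of the integrand, $|TZ(v/T)|\asymp|v|$. By dominated convergence, the difference
\[
A(y,v/T)\,b(TZ(v/T))-\rho(y)b(v)
\]
and its first derivatives in $v$ tend to zero in $L^1(\CC)$, uniformly in $y$. The Fourier transform of this difference is therefore $o(1)/(1+r)$. We conclude by \eqref{eq:binv}.
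\end{proof}

\subsection{Smoothing by conjugation}
Put
\[
\phi^\flat_T(z,u):=\phi(z_1+iz_2/T,u),\qquad \phi^\flat_\infty(z,u):=\phi(z_1,u).
\]
The rescaled kernels $D_T^{-1}\phi_T$ tend pointwise to $\phi^\flat_\infty$, which does not decay in $z_2$. Averaging under conjugation restores the decay.

\begin{lemma}\label{lem:smoothing}
The function $\phi^*:=\Ad(\alpha)\phi^\flat_\infty$ lies in $\cS(M)$, and $\Ad(\alpha)D_T^{-1}\phi_T\to\phi^*$ in $\cS(M)$.
\end{lemma}

\begin{proof}
We have $D_T^{-1}\phi_T=\chi(u/(Tz_1+iz_2))\,\phi_T^\flat$. This differs from $\phi_T^\flat$ only where $z_1\ll1$ and $z_2\ll T\ll|u|$, and there all derivatives of the difference are $O_N(|u|^{-N})$. The difference thus tends to zero in $\cS(M)$. Since $\Ad(\alpha)$ is continuous on $\cS(M)$, we may work with $\phi_T^\flat$ instead.

By dominated convergence, $\Ad(\alpha)\phi_T^\flat\to\phi^*$ pointwise. It therefore suffices to show that every sequence $T\to\infty$ has a subsequence along which $\Ad(\alpha)\phi_T^\flat$ converges in $\cS(M)$.

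We pass to the Fourier transform in $Y$, which commutes with $\Ad(\alpha)$. Write
\[
\phi(z_1+Y)=\int_\fg\hat\phi(z_1,\xi)\,e^{i\tr(Y\xi)}\,d\xi,
\]
and denote the coordinates $(z_2,u)$ of $\xi$ by $(\xi_0,\eta)$. By \eqref{eq:pairing} and \eqref{eq:b}, the Schwartz function $\hat\phi$ is supported where $|z_1|\le2$ and $c\le|\eta|\le C$, for some constants $C>c>0$. The transform of $\phi_T^\flat$ is $T\hat\phi(z_1,T\xi_0,\eta)$. Up to an error that tends to zero in the Schwartz space, it equals
\[
a_T(z_1,\xi):=T\chi_1(\xi_0)\,\hat\phi(z_1,T\xi_0,\eta),
\]
where $\chi_1\in C_c^\infty((-c/2,c/2))$ equals $1$ near $0$. The functions $a_T$, and hence the functions $\Ad(\alpha)a_T$, are supported in a fixed compact subset of $\R\times\mathcal U$.

Consider three kinds of vector fields: $\partial_{z_1}$, the Euler field $\mathcal E$ on $\fg$, and the fields that generate conjugation by $G$. The first two commute with $\Ad(\alpha)$ and with the dilation of $\xi_0$. In particular, each $\partial_{z_1}^i\mathcal E^ja_T$ is bounded in $L^1$ as $T\to\infty$. A field of the third kind, applied to $\Ad(\alpha)a$, replaces $\alpha$ by one of its derivatives. So any fixed product of these fields sends $\Ad(\alpha)a_T$ to a family that is bounded in $L^1$.

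Since $\R_{>0}\times G$ acts transitively on $\mathcal U$, these fields span the tangent space at every point of $\R\times\mathcal U$. Hence every partial derivative of $\Ad(\alpha)a_T$ is bounded in $L^1$, and so also in $L^\infty$ by the Sobolev lemma. The Arzel\`a--Ascoli theorem supplies the required subsequence.
\end{proof}

\section{Proof of the main result}

Both sides of \eqref{eq:main} are sesquilinear, so we may assume that each $\Psi_j$ is nonzero and has a weight $q_j$. Given $\beta$, let $b_j$, $\alpha_j$, $\phi_{j,T}$ and $\phi_j^*$ be the objects attached to $\Psi_j$ in \S\ref{sec:kernels}.

\subsection{The main term}

\begin{lemma}\label{lem:mainterm}
We have
\[
\cI(\phi_1^*,\phi_2^*)=\frac1{2\pi}\int_0^\infty\beta(r)^2\,dr\int_H\langle s\Psi_1^w,\Psi_2^w\rangle\,ds .
\]
\end{lemma}

\begin{proof}
By definition,
\[
\phi_j^*(z_1+Y)=z_1^{-2}\rho(z_1^2)\,b_j^*(Y/z_1),\qquad b_j^*(Y):=\int_G\alpha_j(g)\,b_j(u(g^{-1}Yg))\,dg .
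\]
Changing the sign of $z_1$ multiplies $\phi_j^*$ by $(-1)^{q_j}$, and $w$ multiplies $\Psi_j$ by the same sign. Both sides of the lemma thus vanish if some $q_j$ is odd. Assume that both are even, so that $\fS\phi_j^*=\phi_j^*$ and $\Psi_j^w=\Psi_j$.

We have $2\Re(u(Y)e^{-i\theta})=\tr(Yk_\theta Ek_\theta^{-1})$. So \eqref{eq:b} and \eqref{eq:alpha} give
\[
b_j^*(Y)=\frac1{2\pi^2}\int_0^\infty\!\!\int_G\beta(r)\,\alpha_j(g)\,e^{ir\tr(YgEg^{-1})}\,r\,dg\,dr .
\]
By \eqref{eq:polar}, this equals $\int_{\mathcal U}a_j(\xi)e^{i\tr(Y\xi)}\,d\xi$, where
\[
a_j(rgEg^{-1}):=\frac{\beta(r)}{4\pi^2r}\int_H\alpha_j(gs)\,ds .
\]
Now $dx=4\,dz_1\,dY$ and $\int_\R\rho(z_1^2)^2\,dz_1/|z_1|=1$. The Plancherel constant for the pairing \eqref{eq:pairing} is $\pi^3$. Using \eqref{eq:polar} again and unfolding, we find that
\begin{align*}
\langle\Ad(g)\phi_1^*,\phi_2^*\rangle&=4\pi^3\langle\Ad(g)a_1,a_2\rangle\\
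&=\frac{4\pi^3\cdot2}{(4\pi^2)^2}\int_0^\infty\beta(r)^2\,dr\int_G\int_H\alpha_1(g^{-1}g_2s)\,\overline{\alpha_2(g_2)}\,ds\,dg_2 .
\end{align*}
The constant in front is $1/(2\pi)$.

Multiply by $\langle g\Psi_1,\Psi_2\rangle$, integrate over $g$, and substitute $g=g_2sg_1^{-1}$. The group integrals converge absolutely by (D), and they become
\[
\int_H\int_G\int_G\alpha_1(g_1)\overline{\alpha_2(g_2)}\,\langle sg_1^{-1}\Psi_1,g_2^{-1}\Psi_2\rangle\,dg_1\,dg_2\,ds .
\]
Since $\alpha_j$ reproduces $\Psi_j$, this equals $\int_H\langle s\Psi_1,\Psi_2\rangle\,ds$.
\end{proof}

\subsection{Completion of the proof}
Let $\mathcal M$ denote the right side of \eqref{eq:main}. The operators $\Ad(\alpha_j)$ commute with $D_T$. So parts (ii) and (iii) of Theorem \ref{thm:global}, together with Lemmas \ref{lem:smoothing} and \ref{lem:mainterm}, give
\begin{equation}\label{eq:Vlimit}
\cV(\phi_{1,T},\phi_{2,T})\longrightarrow\mathcal M\int_0^\infty\beta(r)^2\,dr .
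\end{equation}
Define measures on $\R_{>0}$ by
\[
m_T^{ij}:=\frac1T\sum_{t_\pi>0}\iota_\pi\,\mu_\pi(\Psi_i)\overline{\mu_\pi(\Psi_j)}\,\delta_{t_\pi/T}.
\]
We must show that $m_T^{12}((0,1))\to\mathcal M$. Note that $|m_T^{12}|\le m_T^{11}+m_T^{22}$, and that everything proved so far applies also to the pairs $(\Psi_j,\Psi_j)$.

\emph{An upper bound.} Apply \eqref{eq:Vlimit} to the pair $(\Psi_j,\Psi_j)$, with $\beta=1$ on $[1,2]$. All terms in Theorem \ref{thm:global}(i) are then nonnegative. By Lemma \ref{lem:weights}, once $T$ is large, each term with $T\le t_\pi\le2T$ is at least $\iota_\pi|\mu_\pi(\Psi_j)|^2/(2T)$. Hence $\sum_{T\le t_\pi\le2T}\iota_\pi|\mu_\pi(\Psi_j)|^2\ll T$. Summing over dyadic intervals, we obtain
\begin{equation}\label{eq:apriori}
m_T^{jj}((0,X])\ll X\qquad\text{whenever }XT\ge1 .
\end{equation}

\emph{Smooth weights.} Now let $\beta$ be arbitrary. By Theorem \ref{thm:global}(i) and Lemma \ref{lem:weights},
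\[
\cV(\phi_{1,T},\phi_{2,T})=\int\beta^2\,dm_T^{12}+o(1)\int\frac{d|m_T^{12}|(r)}{(1+r)^2}+O(1/T).
\]
The last term accounts for the finitely many spherical $\pi$ whose eigenvalue is at most $\frac14$. The second integral is $O(1)$ by \eqref{eq:apriori}. Thus \eqref{eq:Vlimit} gives
\begin{equation}\label{eq:smooth}
\int\beta^2\,dm_T^{12}\longrightarrow\mathcal M\int_0^\infty\beta(r)^2\,dr .
\end{equation}

\emph{The sharp cutoff.} Let $0<\eps<\frac14$. Choose $0\le\beta\le1$ supported in $(0,1)$ and equal to $1$ on $[\eps,1-\eps]$. Then
\[
\Bigl|m_T^{12}((0,1))-\int\beta^2\,dm_T^{12}\Bigr|\le\sum_{j=1,2}m_T^{jj}\bigl((0,\eps]\cup[1-\eps,1]\bigr).
\]
For large $T$, the interval $(0,\eps]$ contributes $O(\eps)$ by \eqref{eq:apriori}. The interval $[1-\eps,1]$ also contributes $O(\eps)$: apply \eqref{eq:smooth} for the pair $(\Psi_j,\Psi_j)$ to the square of a smooth majorant of its indicator function, chosen with integral at most $2\eps$. Therefore
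\[
\limsup_{T\to\infty}\bigl|m_T^{12}((0,1))-\mathcal M\bigr|\ll\eps .
\]
Letting $\eps\to0$ proves Theorem \ref{thm:main}. \qed

\end{document}
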